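\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,mathrsfs,enumitem,tikz}
\usepackage[hidelinks]{hyperref}

\newcommand{\rep}{\operatorname{rep}}
\newcommand{\Cat}{\operatorname{Cat}}
\newcommand{\GenJF}{\operatorname{GenJF}}
\newcommand{\add}{\operatorname{add}}
\newcommand{\Coker}{\operatorname{Coker}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\NEnd}{\operatorname{NEnd}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cC}{\mathscr{C}}
\newcommand{\cJ}{\mathscr{J}}
\newcommand{\An}{\overrightarrow{A_n}}
\newcommand{\llrr}[1]{\llbracket #1 \rrbracket}
\newcommand{\new}[1]{\textit{\textbf{#1}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
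\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{ex}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Universality of Jordan recoverability]{Universality and complexity of Jordan recoverable categories for $A_n$ type quivers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Garver, Patrias and Thomas asked in which subcategories of quiver representations an object is determined by the Jordan forms of its generic nilpotent endomorphism. For $A_n$ type quivers, Dequ\^ene classified the subcategories in which the recovery is canonical, and conjectured a combinatorial answer to the full question.

We show that the conjecture fails for every orientation when $n\geqslant 4$, and that no efficient criterion can replace it unless $\mathrm{P}=\mathrm{NP}$: Jordan recoverability in type $A$ is coNP-complete. The same construction gives a universality theorem. Up to projection, every pattern of failure that occurs over some finite-dimensional algebra already occurs in type $A$, with two Jordan blocks at each vertex.

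On the positive side, we give a piecewise linear formula for the generic Jordan form data over any finite-dimensional algebra. We also prove that in type $A$ all but an exponentially small proportion of the Jordan recoverable subcategories are canonically Jordan recoverable.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Jordan recoverability}

Let $\K$ be an algebraically closed field and let $X$ be a finite-dimensional representation of a quiver $Q$. A nilpotent endomorphism of $X$ has a Jordan form at each vertex. For a generic nilpotent endomorphism, these Jordan forms give a well-defined tuple of partitions $\GenJF(X)=(\lambda^q)_{q\in Q_0}$, the \new{generic Jordan form data} of $X$.

All our subcategories are full and closed under isomorphisms, direct sums and direct summands. A subcategory is \new{Jordan recoverable} if $\GenJF$ separates its isomorphism classes. It is \new{canonically Jordan recoverable} if, more strongly, each of its objects $X$ is the generic representation among those having a nilpotent endomorphism of Jordan form $\GenJF(X)$.

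These notions are due to Garver, Patrias and Thomas, who begin their paper by asking which subcategories are Jordan recoverable \cite[Question 1.1]{GPT}. They show that each minuscule vertex of a Dynkin quiver gives a canonically Jordan recoverable subcategory. In type $A$, the map $\GenJF$ on these subcategories contains the Robinson--Schensted--Knuth correspondence as a special case.

Suppose that $Q$ has type $A_n$. Its indecomposable representations $X_K$ are indexed by the intervals $K$ of $\{1,\dots,n\}$. Write $\Cat_Q(\cJ)=\add(X_K\mid K\in\cJ)$. Dequ\^ene proved that $\Cat_Q(\cJ)$ is canonically Jordan recoverable exactly when $\cJ$ is \new{adjacency-avoiding}, that is, when no interval of $\cJ$ starts immediately after another one ends \cite[Theorem 1.4]{D23}.

He also proposed an answer to the full question. Call $\cJ$ \new{double interval partition-avoiding} if no interval of $\{1,\dots,n\}$ can be partitioned into members of $\cJ$ in two ways. This condition is necessary for Jordan recoverability, and it is conjectured in \cite[Section 8]{D23} to be sufficient. It is not.

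\begin{ex}\label{ex:five}
Let $Q$ be the quiver $1\to2\to3\to4$, and put
\[
X=X_{\llrr{1,2}}\oplus X_{\llrr{2,3}}\oplus X_{\llrr{3,4}},\qquad Y=X_{\llrr{1,3}}\oplus X_{\llrr{2,4}}.
\]
The nonzero morphisms $X_{\llrr{3,4}}\to X_{\llrr{2,3}}\to X_{\llrr{1,2}}$ and $X_{\llrr{2,4}}\to X_{\llrr{1,3}}$ define nilpotent endomorphisms of $X$ and $Y$ that are nonzero at the vertices $2$ and $3$. Hence
\[
\GenJF(X)=\GenJF(Y)=((1),(2),(2),(1)).
\]
The only partition of an interval into several of these five intervals is $\llrr{1,4}=\llrr{1,2}\sqcup\llrr{3,4}$, and $\llrr{1,4}$ is not one of the five. So they form a double interval partition-avoiding set.
\end{ex}

One might hope to repair the conjecture by excluding a few more configurations. We show that this cannot be done, and we describe exactly how complicated the failure of recovery can be.

\subsection{Main results}

Let $\An$ be the quiver $1\to2\to\dots\to n$. We say that a set $\cJ$ of intervals is \new{slim} if
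\begin{itemize}
\item it is double interval partition-avoiding and has exactly $n+1$ elements;
\item for every $X\in\Cat_{\An}(\cJ)$, each partition in $\GenJF(X)$ has at most two parts.
\end{itemize}

\begin{theorem}\label{thm:main}
The following problem is coNP-complete: given an $A_n$ type quiver $Q$ and a set $\cJ$ of intervals, decide whether $\Cat_Q(\cJ)$ is Jordan recoverable. It remains coNP-complete when $Q=\An$, the set $\cJ$ is slim, and every interval of $\cJ$ has at most $100$ elements.
\end{theorem}

Thus, unless $\mathrm{P}=\mathrm{NP}$, no criterion that can be checked in polynomial time characterizes Jordan recoverability. Unless $\mathrm{NP}=\mathrm{coNP}$, there is not even a parametrization of the maximal Jordan recoverable subcategories by data of polynomial size that can be checked and decoded in polynomial time. For canonical recoverability, \cite{D23} provides both. The bound of two Jordan blocks is optimal: with one block, $\GenJF$ is the dimension vector and the question is one of linear independence. Hardness persists for any prescribed orientation and in type $D$ (Proposition~\ref{prop:transfer}).

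The next theorem needs no hypothesis from complexity theory. Let $M_1,\dots,M_r$ be pairwise non-isomorphic indecomposable modules over a finite-dimensional bound quiver algebra, and let $\cC=\add(M_1,\dots,M_r)$. For $m\in\N^r$, put $M(m)=\bigoplus_i M_i^{m_i}$. The \new{ambiguity set} of $\cC$ is
\[
\Delta(\cC)=\{m-m'\mid m,m'\in\N^r,\ \GenJF(M(m))=\GenJF(M(m'))\}\subseteq\Z^r.
\]
So $\cC$ is Jordan recoverable if and only if $\Delta(\cC)=\{0\}$.

\begin{theorem}\label{thm:univ}
For a subset $S\subseteq\Z^d$, the following are equivalent.
\begin{enumerate}[label=$(\roman*)$]
\item $S$ is a coordinate projection of $\Delta(\cC)$, for a subcategory $\cC$ with finitely many indecomposables over some finite-dimensional bound quiver algebra.
\item $S$ is a coordinate projection of $\Delta(\Cat_{\An}(\cJ))$ for some $n$ and some slim $\cJ$, and no nonzero element of this ambiguity set projects to $0$.
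\item $S=-S$, and $S$ is a nonempty finite union of finitely generated submonoids of $\Z^d$.
\end{enumerate}
\end{theorem}

Canonical recoverability in type $A$ is a condition on pairs of indecomposables. In contrast, we have the following.

\begin{cor}\label{cor:wild}
\begin{enumerate}[label=$(\alph*)$]
\item For every simplicial complex $\Gamma$ on $\{1,\dots,d\}$, there is a slim set $\cJ_0\sqcup\{K_1,\dots,K_d\}$ such that $\Cat_{\An}(\cJ_0\cup\{K_i\mid i\in F\})$ is Jordan recoverable if and only if $F\in\Gamma$.
\item There is $c>0$ such that, for infinitely many $n$, some subcategory of $\rep(\An)$ is not Jordan recoverable although $\GenJF$ separates all its objects whose indecomposable summands have multiplicity less than $2^{cn}$.
\end{enumerate}
\end{cor}

The upper bounds in Theorems~\ref{thm:main} and~\ref{thm:univ} come from a formula valid for all algebras. An extension of the Greene--Kleitman invariant to string algebras is asked for in \cite[Section 8]{D23}; the formula gives one in terms of monomials rather than paths.

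\begin{theorem}\label{thm:trop}
Let $M_1,\dots,M_r$ be as above and let $D=\max_{i,q}\dim (M_i)_q$. There are explicit nonempty sets $A_{q,k}\subseteq\{0,\dots,D\}^r$ such that, for all $m\in\N^r$, all vertices $q$ and all $k\geqslant0$, the partition $\lambda=\GenJF(M(m))^q$ satisfies
\begin{equation}\label{eq:trop}
\lambda_{k+1}+\lambda_{k+2}+\dots=\min_{a\in A_{q,k}}\langle a,m\rangle .
\end{equation}
Moreover, $\add(M_1,\dots,M_r)$ is Jordan recoverable if and only if $\GenJF$ separates the finitely many modules $M(m)$ with all $m_i\leqslant(2r)!\,D^{2r}$.
\end{theorem}

By Corollary~\ref{cor:wild}$(b)$, a bound of at least exponential size is unavoidable here. Finally, the difficult subcategories are rare. Asymptotically, Dequ\^ene's classification answers the question of Garver, Patrias and Thomas in type $A$.

\begin{theorem}\label{thm:typical}
Let $Q$ be any $A_n$ type quiver. Among the Jordan recoverable subcategories of $\rep(Q)$, the proportion that are not canonically Jordan recoverable is $O((7/8)^{n/2})$. The number of Jordan recoverable subcategories is $(1+O((7/8)^{n/2}))\,g_{n+1}$, where $g_p$ is the number of subspaces of $\mathbb{F}_2^{\,p}$. The implied constants are absolute.
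\end{theorem}

\subsection{Earlier work}

The results of \cite{D23} have been used to extend the RSK correspondence \cite{D24}. Dequ\^ene and Roy \cite{DR} described the maximal canonically Jordan recoverable subcategories in type $A$ through tilting theory. For gentle algebras, the subcategories attached to a vertex are treated in \cite{D22}. To our knowledge, the conjecture on Jordan recoverability has remained open.

The link between generic nilpotent matrices and the invariants of Greene and Kleitman \cite{GK} is due to Gansner \cite{Ga} and Saks \cite{Sa}. Reading Jordan forms from minors is a classical part of that theory; see the survey \cite{BF}. Our arrangement of intervals in levels, with crossings becoming nestings, comes from the queue layouts of Heath and Rosenberg \cite{HR}. Theorem~\ref{thm:univ} is modelled on Mn\"ev's universality theorem \cite{Mn}. Injectivity of a different class of piecewise linear maps was shown to be coNP-complete in \cite{FGS}. The proof of Theorem~\ref{thm:typical} follows the vertex deletion method of Kleitman and Rothschild \cite{KR}, which was applied to naturally labelled posets in \cite{BPS}.

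\subsection{Outline of the paper}

Section~\ref{s:general} treats arbitrary algebras and proves Theorem~\ref{thm:trop}. In Section~\ref{s:typeA}, we specialize to type $A$ and determine for which $n$ the conjecture holds.

In Section~\ref{s:layers}, we attach a subcategory to a sequence of moves on words, and we compute its ambiguity set. In Section~\ref{s:operations}, we show that these moves can impose any system of inequalities $\ell(x)\ell'(x)\leqslant0$ with $\ell,\ell'$ linear.

We deduce Theorems~\ref{thm:main} and~\ref{thm:univ} and Corollary~\ref{cor:wild} in Section~\ref{s:proof}. Theorem~\ref{thm:typical} is proved in Section~\ref{s:count}, and Section~\ref{s:further} lists some questions.

\section{Generic Jordan form data over a finite-dimensional algebra}\label{s:general}

\subsection{Setting}

Let $\Lambda$ be a finite-dimensional bound quiver algebra. Write $\NEnd(X)$ for the variety of nilpotent endomorphisms of a finite-dimensional $\Lambda$-module $X$. The definition of $\GenJF$ rests on the following result.

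\begin{theorem}[{\cite[Lemma 2.1 and Theorem 2.3]{GPT}}]\label{thm:GPT}
The variety $\NEnd(X)$ is irreducible. The Jordan form data is constant on a dense open subset of it. This value $\GenJF(X)$ dominates, at each vertex, the Jordan form of every element of $\NEnd(X)$.
\end{theorem}

Fix pairwise non-isomorphic indecomposable modules $M_1,\dots,M_r$ and put $M=\bigoplus_iM_i$. Let $e_i\in\End(M)$ be the projection onto $M_i$, and let $R$ be the radical of $\End(M)$. We write $\rad(-,-)$ for the radical of the module category, so that $R=\bigoplus_{i,j}\rad(M_i,M_j)$.

\subsection{Presentations of nilpotent endomorphisms}

The ring $\End(M)[[t]]$ acts on $M[[t]]=M\otimes\K[[t]]$, and this action commutes with that of $\Lambda$.

\begin{definition}
Let $m\in\N^r$. An element $\psi\in\End(M)[[t]]$ is \new{$m$-admissible} if
\[
\psi=\sum_i c_it^{m_i}e_i+\rho\qquad\text{with } c_i\in\K^*\text{ and }\rho\in R[[t]].
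\]
\end{definition}

\begin{lemma}\label{lem:pres}
\begin{enumerate}[label=$(\alph*)$]
\item If $\psi$ is $m$-admissible, then $\Coker\psi\cong M(m)$ as a $\Lambda$-module, and $t$ acts nilpotently on it.
\item For all $N$ in a dense open subset of $\NEnd(M(m))$, there is an $m$-admissible $\psi$ such that $(M(m),N)\cong(\Coker\psi,t)$.
\end{enumerate}
\end{lemma}

\begin{proof}
$(a)$ Let $U=\bigoplus_i\bigoplus_{0\leqslant s<m_i}t^sM_i\subseteq M[[t]]$, so that $U\cong M(m)$. Consider the $\Lambda$-linear map
\[
\theta\colon U\oplus M[[t]]\longrightarrow M[[t]],\qquad (x,y)\longmapsto x+\psi(y).
\]
The submodules $F^j=(R^jM)[[t]]$ form a finite filtration of $M[[t]]$. Each $R^jM$ is stable under the $e_i$. So if $\rho=0$, the map $\theta$ restricts to a bijection $(U\cap F^j)\oplus F^j\to F^j$ for every $j$. In general $\rho F^j\subseteq F^{j+1}$, so $\rho$ does not affect the associated graded map. Hence $\theta$ is always bijective, and $U\to\Coker\psi$ is an isomorphism. Finally, $t$ is nilpotent on any finite-dimensional $\K[[t]]$-module.

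$(b)$ Put $X=M(m)$ and $H_i=\Hom(M_i,X)/\rad(M_i,X)$, a space of dimension $m_i$. The algebra map $\End(X)\to\prod_i\End_\K(H_i)$ is surjective with nilpotent kernel. So the $N\in\NEnd(X)$ that act on each nonzero $H_i$ with a single Jordan block form a nonempty open set, which is dense by Theorem~\ref{thm:GPT}.

For such an $N$, choose $f_i\colon M_i\to X$ whose class generates $H_i$ under $N$. Let $t$ act on $X$ by $N$, and let $f\colon M[[t]]\to X$ be the $\K[[t]]$-linear map extending the $f_i$. The classes of $N^sf_i$ for $0\leqslant s<m_i$ form a basis of $H_i$. So $f|_U$ is invertible modulo the radical, and hence is an isomorphism.

Since $N^{m_i}f_i\in\rad(M_i,X)$, we can write $N^{m_i}f_i=-f\circ\rho^{(i)}$ with $\rho^{(i)}\in\rad(M_i,U)\subseteq (Re_i)[t]$. Then $\psi=\sum_i(t^{m_i}e_i+\rho^{(i)})$ is $m$-admissible and $f\psi=0$. By the proof of $(a)$, the induced map $\Coker\psi\to X$ is an isomorphism.
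\end{proof}

\subsection{A piecewise linear formula}

Choose a basis $\rho_1,\dots,\rho_s$ of $R$ and indeterminates $u_1,\dots,u_r,z_1,\dots,z_s$. Put
\[
\Phi=\sum_iu_ie_i+\sum_jz_j\rho_j .
\]
Fix a vertex $q$ and let $d=\dim M_q$. Let $\Phi_q$ be the matrix of $\Phi$ on $M_q$, in a basis made of bases of the $(M_i)_q$.

\begin{definition}
For $0\leqslant k<d$, let $A_{q,k}$ be the set of $a\in\N^r$ such that $u^a$ has a nonzero coefficient, in $\K[z]$, in some minor of order $d-k$ of $\Phi_q$. For $k\geqslant d$, let $A_{q,k}=\{0\}$.
\end{definition}

The principal minors at $z=0$ show that $A_{q,k}$ is nonempty. The variable $u_i$ occurs in only $\dim(M_i)_q$ entries of $\Phi_q$, and it does so linearly. So $A_{q,k}\subseteq\{0,\dots,D\}^r$.

\begin{proof}[Proof of formula \eqref{eq:trop}]
Let $\psi$ be $m$-admissible, and let $\mu$ be the Jordan form of $t$ on $(\Coker\psi)_q=\Coker\psi_q$. By the Smith normal form, $\mu$ has at most $d$ parts, and for $k<d$ the sum $\sum_{j>k}\mu_j$ is the least $t$-adic valuation of a minor of order $d-k$ of $\psi_q$. By Lemma~\ref{lem:pres}$(b)$, we have $\mu=\lambda$ for some $\psi$. This settles the case $k\geqslant d$.

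Let $k<d$, and let $v$ be the right-hand side of \eqref{eq:trop}. The matrix $\psi_q$ is obtained from $\Phi_q$ by substituting $c_it^{m_i}$ for $u_i$ and power series for the $z_j$. So all its minors of order $d-k$ have valuation at least $v$. Therefore $\sum_{j>k}\lambda_j\geqslant v$.

Conversely, choose a minor $\sum_a p_a(z)u^a$ of order $d-k$ in which the minimum $v$ is attained. The polynomial $\sum_{\langle a,m\rangle=v}p_a(z)u^a$ is nonzero, so it does not vanish at some $(c,\zeta)\in(\K^*)^r\times\K^s$. For $\psi=\sum_ic_it^{m_i}e_i+\sum_j\zeta_j\rho_j$, this minor has valuation exactly $v$. By Lemma~\ref{lem:pres}$(a)$, some nilpotent endomorphism of $M(m)$ has a Jordan form $\mu$ at $q$ with $\sum_{j>k}\mu_j=v$. Since $\lambda$ dominates $\mu$, we get $\sum_{j>k}\lambda_j\leqslant v$.
\end{proof}

\subsection{The ambiguity set}

The next statement completes the proof of Theorem~\ref{thm:trop}.

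\begin{prop}\label{prop:cones}
Let $\cC=\add(M_1,\dots,M_r)$.
\begin{enumerate}[label=$(\alph*)$]
\item We have $\Delta(\cC)=-\Delta(\cC)$, and $\Delta(\cC)$ is a finite union of finitely generated submonoids of $\Z^r$.
\item If $\cC$ is not Jordan recoverable, then $\GenJF(M(m))=\GenJF(M(m'))$ for some $m\neq m'$ with entries at most $(2r)!\,D^{2r}$.
\end{enumerate}
\end{prop}

\begin{proof}
Choose $a_{q,k},a'_{q,k}\in A_{q,k}$ for all $q$ and $k$. There are finitely many such choices. To each we attach the cone of all $(m,m')\in\mathbb{R}_{\geqslant0}^{2r}$ such that, for all $q$, all $k$ and all $a\in A_{q,k}$,
\[
\langle a_{q,k},m\rangle\leqslant\langle a,m\rangle,\qquad
\langle a'_{q,k},m'\rangle\leqslant\langle a,m'\rangle,\qquad
\langle a_{q,k},m\rangle=\langle a'_{q,k},m'\rangle .
\]
By \eqref{eq:trop}, the pairs with the same generic Jordan form data are exactly the integer points of these cones. The integer points of each cone form a finitely generated monoid by Gordan's lemma. Taking images under $(m,m')\mapsto m-m'$ gives $(a)$; the symmetry is clear.

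For $(b)$, one of the cones meets a half-space $m_i-m'_i\geqslant1$. The intersection lies in an orthant, so it has a vertex. This vertex solves a nonsingular system of $2r$ linear equations whose coefficients and constant terms are integers of absolute value at most $D$. Multiply the vertex by the absolute value of the determinant of the system. By Cramer's rule, the result is an integer point of the cone with $m_i>m'_i$ and entries at most $(2r)!\,D^{2r}$.
\end{proof}

\section{\texorpdfstring{$A_n$}{An} type quivers and arc sets}\label{s:typeA}

\subsection{The Greene--Kleitman invariant}

Let $Q$ be an $A_n$ type quiver. We call $0,1,\dots,n$ the \new{points}, and we identify the interval $\llrr{a+1,b}$ with the \new{arc} $(a,b)$, directed from $a$ to $b$. This arc \new{covers} the vertex $q$ if $a<q\leqslant b$.

An interval set $\cJ$ thus becomes a directed graph on the points. It is adjacency-avoiding if and only if it has no directed path of length two. It is double interval partition-avoiding if and only if there is at most one directed path from any point to any other. Two such paths would give non-isomorphic representations with the same dimension vector, with entries in $\{0,1\}$. This is why the condition is necessary for Jordan recoverability \cite[Section 8]{D23}.

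Give the point $v\in\{1,\dots,n-1\}$ the sign $\epsilon_v=+$ if $Q$ has the arrow $v\to v+1$, and $\epsilon_v=-$ otherwise. Let $P_q$ be the set of arcs of $\cJ$ covering $q$. We order it by setting $K\leqslant L$ if some morphism $X_K\to X_L$ is nonzero at $q$.

\begin{lemma}\label{lem:comp}
Two arcs of $P_q$ with a common endpoint are comparable. For $a<a'<b<b'$:
\begin{itemize}
\item the \new{staggered} arcs $(a,b)$ and $(a',b')$ are comparable if and only if $\epsilon_{a'}=\epsilon_b$;
\item the \new{nested} arcs $(a,b')$ and $(a',b)$ are comparable if and only if $\epsilon_{a'}\neq\epsilon_b$.
\end{itemize}
In particular, for $\An$, two arcs of $P_q$ are incomparable exactly when they are nested.
\end{lemma}

\begin{proof}
We have $K\leqslant L$ if and only if $X_{K\cap L}$ is a quotient of $X_K$ and a subrepresentation of $X_L$. At an end of $K\cap L$ beyond which $K$ extends, this requires the adjacent arrow to point away from $K\cap L$. At an end beyond which $L$ extends, it requires the arrow to point towards $K\cap L$. So each end at which $K$ and $L$ differ allows exactly one of $K\leqslant L$ and $L\leqslant K$. Comparing the two ends gives the statement.
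\end{proof}

For $m\in\N^{\cJ}$, write $X(m)=\bigoplus_KX_K^{m_K}$. The \new{weight} of a set $B$ of arcs is $m(B)=\sum_{K\in B}m_K$. The first part of the next statement is known \cite{Ga,Sa,GPT,D23}. We derive it from \eqref{eq:trop}, which also gives the algorithm.

\begin{prop}\label{prop:GK}
Let $\lambda=\GenJF(X(m))^q$. Then $\lambda_1+\dots+\lambda_k$ is the largest weight of a union of $k$ chains of $P_q$. It can be computed in polynomial time when $m$ is written in binary.
\end{prop}

\begin{proof}
Let $d=\#P_q$; we may assume $k<d$. The homomorphism spaces between the $X_K$ have dimension at most one. So, for the obvious basis of $R$, the matrix $\Phi_q$ has the $u_K$ on its diagonal, distinct variables $z_j$ in the positions given by the relations $K<L$, and zeros elsewhere. No cancellation occurs in its minors.

Give the diagonal entry $K$ the cost $m_K$, and the other nonzero entries the cost $0$. By \eqref{eq:trop}, $\sum_{j>k}\lambda_j$ is the least cost of $d-k$ nonzero entries in distinct rows and columns. This is an assignment problem, so it can be solved in polynomial time \cite[Chapter 17]{Sch}. A choice of such entries amounts to a subset of $P_q$, given by the diagonal entries, and a partition of its complement into $k$ nonempty chains. Since $|\lambda|=m(P_q)$, the formula follows.
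\end{proof}

\subsection{The conjecture in small rank}

\begin{prop}\label{prop:small}
Let $Q$ be an $A_n$ type quiver. Every double interval partition-avoiding set gives a Jordan recoverable subcategory of $\rep(Q)$ if and only if $n\leqslant3$.
\end{prop}

\begin{proof}
Let $n\geqslant4$. Write $\{0,1\}=\{a,a'\}$, with $a=0$ if and only if $\epsilon_1=\epsilon_2$. Write $\{3,4\}=\{b,b'\}$, with $b=4$ if and only if $\epsilon_3=\epsilon_2$. Put
\[
X=X_{(a,2)}\oplus X_{(2,b)}\oplus X_{(a',b')},\qquad Y=X_{(a,b')}\oplus X_{(a',b)} .
\]
The only directed path of length two formed by these five arcs is $a\to2\to b$, and $(a,b)$ is not among them. So they are double interval partition-avoiding.

By Lemma~\ref{lem:comp}, the arc $(a',b')$ is comparable with $(a,2)$ in $P_2$ and with $(2,b)$ in $P_3$. The two arcs of $Y$ are staggered exactly when $\epsilon_1=\epsilon_3$, so they are comparable in all cases. Hence $X$ and $Y$ both have generic Jordan form data $((1),(2),(2),(1))$ on the first four vertices, and both vanish elsewhere.

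Let $n\leqslant3$ and let $\cJ$ be double interval partition-avoiding. If its underlying graph is a forest, the dimension vectors of the $X_K$ are linearly independent and we are done. Otherwise it contains a cycle, which must have at least two sources. This cycle consists of $(0,2),(0,3),(1,2),(1,3)$, and no further arc can be added. This set is adjacency-avoiding, so \cite[Theorem 1.4]{D23} applies.
\end{proof}

\begin{remark}
Unlike canonical recoverability, Jordan recoverability depends on the orientation. Take the five intervals of Example~\ref{ex:five} for the quiver $1\to2\to3\leftarrow4$. Their dimension vectors satisfy a single linear relation, in which $\llrr{1,3}$ and $\llrr{2,4}$ have the same coefficient. By Proposition~\ref{prop:GK}, we have $\lambda^2_2=\min(m_{\llrr{1,3}},m_{\llrr{2,4}})$, which is strictly monotone along this relation. So this subcategory is Jordan recoverable.
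\end{remark}

\section{Arc sets from moves on words}\label{s:layers}

In this section and the next, $Q=\An$.

\subsection{Programs}

Fix an infinite supply of \new{symbols}. A \new{letter} is $y$ or $-y$, for a symbol $y$. A \new{word} $W$ is a finite sequence of distinct letters. Its sum $\Sigma(W)$ is a linear form in the symbols.

\begin{definition}\label{def:program}
We allow three \new{moves} on words. Here $U,B,W$ are words and $g,g'$ are letters.
\begin{itemize}
\item A \new{birth} is a move $W\to W\,(y,-y)$, where the symbol $y$ has not been used before. It imposes no condition.
\item A \new{death} is a move $U\,(g,g')\,W\to U\,W$. It imposes $g+g'=0$.
\item A \new{jump} of $g$ over a nonempty word $B$ is a move $U\,B\,g\,W\to U\,g\,B\,W$. It imposes $g\cdot\Sigma(B)\leqslant0$.
\end{itemize}
A \new{program} $\Pi$ is a nonempty sequence of moves $W_0\to W_1\to\dots\to W_h$ with $W_0$ and $W_h$ empty. A \new{solution} of $\Pi$ is an assignment of integers to its symbols that satisfies all the imposed conditions.
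\end{definition}

We attach an arc set $\cJ_\Pi$ to $\Pi$. For $0\leqslant i\leqslant h$, the \new{level} $V_i$ is an ordered set with one point for each letter of $W_i$, in the order of the word, and up to two more points:
\begin{itemize}
\item if $W_{i-1}\to W_i$ is a death, we insert a \new{sink} at the place of the two deleted letters;
\item if $W_i\to W_{i+1}$ is a birth, we then add a \new{source} at the right end.
\end{itemize}
List the levels $V_0,\dots,V_h$ one after the other, and number all their points $0,\dots,n$.

For $1\leqslant i\leqslant h$, the \new{layer} $E_i$ has one arc for each letter occurring in $W_{i-1}$ or in $W_i$. This arc starts at the point of that letter in $V_{i-1}$, or at the source of $V_{i-1}$ if the letter has just been born. It ends at the point of that letter in $V_i$, or at the sink of $V_i$ if the letter has just died. Put $\cJ_\Pi=\bigcup_iE_i$ and $\cC_\Pi=\Cat_{\An}(\cJ_\Pi)$. Each point is an endpoint of exactly two arcs, so $\#\cJ_\Pi=n+1$.

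Suppose that $W_{i-1}\to W_i$ is a jump of $g$ over $B$. We call the arc $e\in E_i$ of $g$ a \new{jumping arc}, and we write $B_e\subseteq E_i$ for the set of arcs of the letters of $B$. Then $e$ is nested inside every arc of $B_e$; see Figure~\ref{fig:jump}.

\emph{There are no other nested pairs in $\cJ_\Pi$.} Indeed, an arc of an earlier layer both starts and ends before an arc of a later layer. Two arcs of the same layer are nested only if the move reverses the order of their letters.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.62]
\foreach \i in {1,...,5}{\fill (\i,0) circle (2.5pt); \fill (\i,2) circle (2.5pt);}
\draw (1,0)--(1,2) (2,0)--(3,2) (3,0)--(4,2) (5,0)--(5,2);
\draw[line width=1.6pt] (4,0)--(2,2);
\node at (-0.1,0) {$V_{i-1}$}; \node at (-0.1,2) {$V_i$};
\node at (2.5,-0.55) {$B$}; \node at (4,-0.55) {$g$};
\begin{scope}[xshift=6.5cm]
\foreach \i in {1,...,10}{\fill (\i,0) circle (2.5pt);}
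\draw (1,0) to[bend left=70] (6,0) (2,0) to[bend left=70] (8,0);
\draw (3,0) to[bend left=70] (9,0) (5,0) to[bend left=70] (10,0);
\draw[line width=1.6pt] (4,0) to[bend left=70] (7,0);
\node at (3,-0.55) {$V_{i-1}$}; \node at (8,-0.55) {$V_i$};
\end{scope}
\end{tikzpicture}
\caption{The layer of a jump, drawn between two levels and as a set of arcs. The jumping arc is bold.}\label{fig:jump}
\end{figure}

\subsection{The ambiguity set of a program}

\begin{lemma}\label{lem:second}
For $m\in\N^{\cJ_\Pi}$, the partition $\lambda^q=\GenJF(X(m))^q$ has at most two parts, and
\[
\lambda^q_2=\sum_{e}\min\bigl(m_e,\,m(B_e)\bigr),
\]
where $e$ runs over the jumping arcs that cover $q$.
\end{lemma}

\begin{proof}
If a jumping arc $e$ covers $q$, then so does every arc of $B_e$. By Lemma~\ref{lem:comp}, the incomparability graph of $P_q$ is therefore a disjoint union of isolated vertices and of stars with centre $e$ and set of leaves $B_e$. So $P_q$ is the union of two chains: the jumping arcs and the other arcs. A chain of largest weight omits from each star either its centre or all its leaves, whichever is lighter. Now apply Proposition~\ref{prop:GK}.
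\end{proof}

For an integer $x$, put $x^+=\max(x,0)$ and $x^-=\max(-x,0)$.

\begin{prop}\label{prop:program}
To a solution of $\Pi$, attach the vector $\delta\in\Z^{\cJ_\Pi}$ that gives each arc the value of its letter. This defines a bijection from the solutions of $\Pi$ onto $\Delta(\cC_\Pi)$.

Moreover, each $\delta\in\Delta(\cC_\Pi)$ can be written $m-m'$, where $\GenJF(X(m))=\GenJF(X(m'))$ and $(m_e,m'_e)=(\delta_e^+,\delta_e^-)$ for every arc $e$ that is not jumping.
\end{prop}

\begin{proof}
If $q$ is the first point of $V_i$, the arcs covering $q$ are exactly those of $E_i$, and at most one of them is jumping. So, by Lemma~\ref{lem:second}, $X(m)$ and $X(m')$ have the same generic Jordan form data if and only if they have the same dimension vector and
\begin{equation}\label{eq:min}
\min\bigl(m_e,m(B_e)\bigr)=\min\bigl(m'_e,m'(B_e)\bigr)\qquad\text{for every jumping arc } e.
\end{equation}

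Put $\delta=m-m'$. The dimension vectors agree if and only if, at each point, $\delta$ has the same sum on the incoming arcs as on the outgoing arcs. This says that $\delta$ is constant on the arcs of each letter, takes opposite values on $y$ and $-y$, and satisfies the conditions imposed by the deaths.

If $\delta_e$ and $\delta(B_e)$ are both positive or both negative, then \eqref{eq:min} fails. So every element of $\Delta(\cC_\Pi)$ comes from a solution, which is clearly unique.

Conversely, let $\delta$ come from a solution. On the arcs that are not jumping, put $(m_e,m'_e)=(\delta_e^+,\delta_e^-)$. For a jumping arc $e$, this already defines $m$ and $m'$ on $B_e$. Let $c=\min(m(B_e),m'(B_e))$, so that
\[
m(B_e)=c+\delta(B_e)^+,\qquad m'(B_e)=c+\delta(B_e)^- .
\]
Put $m_e=c+\delta_e^+$ and $m'_e=c+\delta_e^-$. Since $\delta_e\,\delta(B_e)\leqslant0$, both sides of \eqref{eq:min} equal $c$. So $\delta=m-m'$ lies in $\Delta(\cC_\Pi)$.
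\end{proof}

\section{Operations on words}\label{s:operations}

Each jump imposes an inequality. To build programs, we first need a way to rearrange letters without imposing anything.

\subsection{Free jumps}

A word is \new{balanced} if its sum is the zero linear form. A \new{pair} is a factor of the form $(g,-g)$. A jump of $g$ over $B$ is \new{free} if $\Sigma(B)=0$ or $\Sigma(B)=-g$ as linear forms. The condition imposed by a free jump always holds.

\begin{lemma}\label{lem:free}
In a balanced word of length $p$, each of the following can be done with $O(p)$ free jumps:
\begin{enumerate}[label=$(\alph*)$]
\item rotating a balanced factor cyclically;
\item moving a pair to any other position, while keeping the order of the other letters.
\end{enumerate}
\end{lemma}

\begin{proof}
$(a)$ The last letter of a balanced factor jumps freely over the rest of that factor. Repeat as needed.

$(b)$ A letter jumps freely over a pair $C$ standing just to its left. So $C$ can be moved to the right. To move it to the left, use
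\[
T\,U\,C\,W\ \longrightarrow\ C\,W\,T\,U\ \longrightarrow\ W\,T\,C\,U\ \longrightarrow\ T\,C\,U\,W ,
\]
where the first and last steps rotate the whole word.
\end{proof}

\subsection{Imposing conditions}

\begin{definition}
An \new{elementary condition} on integer variables has one of the forms
\[
(\mathrm S)\quad \pm x\,x'\leqslant0,\qquad\qquad (\mathrm Z)\quad x\cdot(\pm x_1\pm\dots\pm x_k)=0\quad\text{with }1\leqslant k\leqslant3,
\]
where variables may be repeated. An \new{elementary system} is a nonempty finite list of elementary conditions. A variable is \new{in use} from the first condition containing it to the last one. The \new{width} of the system is the largest number of variables in use at the same time.
\end{definition}

\begin{prop}\label{prop:compile}
Given an elementary system with $s$ conditions and width $w$, one can construct in polynomial time a program $\Pi$ with the following properties.
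\begin{enumerate}[label=$(\alph*)$]
\item There are four symbols for each variable. The solutions of $\Pi$ are exactly the assignments obtained from a solution of the system by giving these four symbols the value of their variable.
\item The set $\cJ_\Pi$ is slim.
\item We have $n=O(w^2s)$, and each interval of $\cJ_\Pi$ has at most $16w+3$ elements.
\end{enumerate}
\end{prop}

\begin{proof}
We process the conditions in order. Between two conditions, the current word is a concatenation of \new{packets}
\[
(y_1,-y_1,y_2,-y_2,y_3,-y_3,y_4,-y_4),
\]
each attached to one variable. In particular it is balanced.

We create the packet of a variable by four births, just before the first condition containing that variable. Just after the last such condition, we rotate the packet into
\[
(-y_4,y_1,-y_1,y_2,-y_2,y_3,-y_3,y_4)
\]
by one free jump, and we delete it by four deaths. These deaths impose exactly $y_1=y_2=y_3=y_4$.

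A condition contains at most four occurrences of variables. We can therefore represent these occurrences, with their signs, by letters taken from different pairs. The condition becomes $gg'\leqslant0$ or $g(g_1+\dots+g_k)=0$.

\emph{Case} $(\mathrm S)$. Using Lemma~\ref{lem:free}, form the factor $(-g,g,g',-g')$. Let $g'$ jump over $g$, and then let $g$ jump over $g'$. Both jumps impose $gg'\leqslant0$, and the word is as before. Return the two pairs to their original positions and orientations by free jumps.

\emph{Case} $(\mathrm Z)$. Using Lemma~\ref{lem:free}, insert the pairs one inside another to form the factor
\[
(g_1,\dots,g_k,\ g,-g,\ -g_k,\dots,-g_1).
\]
Let $g$, and then $-g$, jump over $(g_1,\dots,g_k)$. These jumps impose $\pm g(g_1+\dots+g_k)\leqslant0$ with both signs, which is the required equation. The factor is now
\[
(g,-g,\ g_1,\dots,g_k,\ -g_k,\dots,-g_1).
\]
By free jumps, return the pairs to their original positions and orientations, in the order $g,g_k,\dots,g_1$.

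All other jumps in the program are free, so $(a)$ holds.

The arcs of one letter form a directed path from a source to a sink. The eight paths of a packet form a cycle with four sources, and these cycles are the connected components of $\cJ_\Pi$. Two distinct directed paths with the same ends would make up a whole component, which would then have only one source. So $\cJ_\Pi$ is double interval partition-avoiding. It has $n+1$ arcs, and Lemma~\ref{lem:second} gives $(b)$.

Each word has length at most $8w$, so each level has at most $8w+2$ points. There are at most $4s$ variables, and each condition takes $O(w)$ moves. So there are $O(ws)$ levels. Since each arc joins two consecutive levels, $(c)$ follows.
\end{proof}

\subsection{Realizing systems of inequalities}

A linear equation $\ell=0$ with $\ell=\pm x_1\pm\dots\pm x_k$ and $k\leqslant3$ is equivalent to the elementary conditions
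\begin{equation}\label{eq:linear}
x_1\ell=0,\quad\dots,\quad x_k\ell=0,
\end{equation}
because these imply $\ell^2=0$. So we may use such equations in elementary systems. Writing them consecutively does not increase the width.

\begin{theorem}\label{thm:realize}
Consider a finite system of inequalities $\ell_j(x)\,\ell'_j(x)\leqslant0$ in $x\in\Z^d$, where the $\ell_j$ and $\ell'_j$ are integer linear forms. One can construct in polynomial time a slim set $\cJ$ and distinct intervals $K_1,\dots,K_d\in\cJ$ such that, for $\cC=\Cat_{\An}(\cJ)$:
\begin{enumerate}[label=$(\alph*)$]
\item the map $\delta\mapsto(\delta_{K_1},\dots,\delta_{K_d})$ is a bijection from $\Delta(\cC)$ onto the set of solutions;
\item each $\delta\in\Delta(\cC)$ can be written $m-m'$, where $\GenJF(X(m))=\GenJF(X(m'))$ and $m_{K_i}=m'_{K_i}=0$ whenever $\delta_{K_i}=0$.
\end{enumerate}
\end{theorem}

\begin{proof}
Using the binary expansions of the coefficients, compute each $\ell_j(x)$ and $\ell'_j(x)$ by polynomially many steps $z=\pm z'\pm z''$. Each step defines a new variable $z$, whose value is an integer linear form in $x$. Encode these steps by \eqref{eq:linear}, and the inequalities by conditions of type $(\mathrm S)$. Add the trivial conditions $x_i(x_i-x_i)=0$, so that every $x_i$ occurs. The solutions of this elementary system correspond bijectively to those of the given one.

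Let $\Pi$ be the program of Proposition~\ref{prop:compile} and put $\cJ=\cJ_\Pi$. Let $K_i$ be the first arc of the letter $y_1$ in the packet of $x_i$. It lies in the layer of a birth, so it is not jumping. Both statements now follow from Proposition~\ref{prop:program}.
\end{proof}

Equations $\ell=0$ and $\ell\ell'=0$ are allowed in Theorem~\ref{thm:realize}. The first is $\ell\ell\leqslant0$, and the second is a pair of inequalities.

\section{Proof of the main results}\label{s:proof}

\subsection{The linearly oriented case}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $Q$ be any $A_n$ type quiver and let $r=\#\cJ$. If $\Cat_Q(\cJ)$ is not Jordan recoverable, then Proposition~\ref{prop:cones}$(b)$, with $D=1$, gives a pair $m\neq m'$ of polynomial bit size with the same generic Jordan form data. This can be verified in polynomial time by Proposition~\ref{prop:GK}. So the problem is in coNP.

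For hardness we use \textsc{Subset Sum}, which is NP-complete \cite{Ka}. Given positive integers $a_1,\dots,a_k,b$ in binary, it asks whether some of the $a_i$ add up to $b$. Consider the system
\begin{equation}\label{eq:subset}
x_i(x_i-x_0)=0\quad(1\leqslant i\leqslant k),\qquad a_1x_1+\dots+a_kx_k=b\,x_0 .
\end{equation}
Every solution has $x_i\in\{0,x_0\}$ for all $i$. So there is a nonzero solution if and only if the instance has a positive answer.

We turn \eqref{eq:subset} into an elementary system of bounded width. For $i=1,\dots,k$ in turn:
\begin{itemize}
\item impose $x_i(x_i-x_0)=0$;
\item compute $a_ix_i$ by Horner's rule, where each step defines a new variable by doubling the previous one or by adding $x_i$ to it;
\item define a new running total by adding the result to the previous total.
\end{itemize}
Then compute $bx_0$ in the same way and equate it with the last total. All linear equations are encoded by \eqref{eq:linear}. The only variables that can be in use at a given time are $x_0$, one $x_i$, two totals and two Horner values. So the width is at most $6$, and the number of conditions is polynomial in the input.

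Proposition~\ref{prop:compile} gives, in polynomial time, a slim set whose intervals have at most $99$ elements. By Proposition~\ref{prop:program}, its subcategory is Jordan recoverable if and only if \eqref{eq:subset} has only the zero solution.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:univ}]
Clearly $(ii)$ implies $(i)$, and $(i)$ implies $(iii)$ by Proposition~\ref{prop:cones}$(a)$.

Assume $(iii)$. By Gordan's lemma, the intersection of a finitely generated submonoid of $\Z^d$ with a closed orthant is finitely generated. So we can write $S=\bigcup_jS_j$, where each monoid $S_j$ is generated by finitely many nonzero vectors $v_{j,k}$ lying in one closed orthant. Consider the following system in $x\in\Z^d$ and integer variables $c_{j,k}$:
\[
x=\sum_{j,k}c_{j,k}v_{j,k},\qquad c_{j,k}\,c_{j,k'}\geqslant0,\qquad c_{j,k}\,c_{j',k'}=0\quad(j\neq j').
\]
In a solution, the nonzero $c_{j,k}$ all have the same index $j$ and the same sign. So the projection of the solution set to $x$ is $\bigcup_j(S_j\cup-S_j)=S$. Since the $v_{j,k}$ with a given $j$ are nonzero and lie in one orthant, $x=0$ forces all $c_{j,k}=0$. Theorem~\ref{thm:realize} now gives $(ii)$.
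\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:wild}]
$(a)$ Write $\mathbf 1_F\in\Z^d$ for the indicator vector of $F$. Apply the preceding construction to
\[
S=\{0\}\cup\bigcup_{F\notin\Gamma}\Z\,\mathbf 1_F .
\]
Let $K_1,\dots,K_d$ be the intervals attached to $x_1,\dots,x_d$, and let $\cJ_0$ consist of the other intervals. Put $\cC_F=\Cat_{\An}(\cJ_0\cup\{K_i\mid i\in F\})$.

If $\cC_F$ is not Jordan recoverable, then $S$ has a nonzero element with support contained in $F$. This support is not in $\Gamma$, so $F\notin\Gamma$. Conversely, if $F\notin\Gamma$, then $F$ is nonempty and some ambiguity $\delta$ projects to $\mathbf 1_F$. By Theorem~\ref{thm:realize}$(b)$, it is realized by two objects of $\cC_F$.

$(b)$ The equations $x_{i+1}=x_i+x_i$, for $1\leqslant i<k$, give an elementary system of width $2$ with $O(k)$ conditions. Proposition~\ref{prop:compile} gives a subcategory with $n=O(k)$. The system has nonzero solutions, and each of them has $|x_k|\geqslant2^{k-1}$. By Proposition~\ref{prop:program}, the subcategory is not Jordan recoverable, and any pair witnessing this has a multiplicity of at least $2^{k-1}$.
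\end{proof}

\subsection{For other quivers}

\begin{prop}\label{prop:transfer}
Let $\cC$ be a subcategory of $\rep(\An)$. Let $Q$ be an acyclic quiver with a given subquiver of type $A_{2n+2}$, in any orientation. One can construct in polynomial time a subcategory of $\rep(Q)$ and a bijection between its indecomposables and those of $\cC$, under which two objects have the same generic Jordan form data if and only if the corresponding objects of $\cC$ do.
\end{prop}

\begin{proof}
Extension by zero is fully faithful, so we may assume that $Q$ has type $A_{2n+2}$. Among its $2n+1$ signed points, some $n+1$ have the same sign. Send the points $0,\dots,n$ to these in increasing order, and transport the arcs of $\cC$.

For each vertex of $Q$, the set of arcs covering it is empty or is the image of some $P_q$, and every $P_q$ occurs. By Lemma~\ref{lem:comp}, the comparable pairs are unchanged. We conclude by Proposition~\ref{prop:GK}.
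\end{proof}

In particular, Jordan recoverability is coNP-hard for every sequence of quivers $Q_n$ of type $A_n$ or $D_n$ whose orientations can be computed in time polynomial in $n$.

\section{Almost all Jordan recoverable categories are canonical}\label{s:count}

Among the arc sets on $p$ points, let $s_p$ be the number that are double interval partition-avoiding, and let $b_p$ be the number that are adjacency-avoiding. By \cite[Theorem 1.4]{D23}, an $A_n$ type quiver has exactly $b_{n+1}$ canonically Jordan recoverable subcategories. It has at most $s_{n+1}$ Jordan recoverable ones. We show that these two numbers are close.

\subsection{Adjacency-avoiding sets}

These graphs are known as Stanley graphs, and the order of growth of $b_p$ is recorded in \cite[Section 2]{BCK}. We need the following form of the estimate.

\begin{lemma}\label{lem:galois}
We have $g_p=\Theta(2^{p^2/4})$ and $g_p-2p\,g_{p-1}\leqslant b_p\leqslant g_p$.
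\end{lemma}

\begin{proof}
The number of $k$-dimensional subspaces of $\mathbb F_2^{\,p}$ lies between $2^{k(p-k)}$ and $4\cdot2^{k(p-k)}$. This gives the first claim.

Consider the pairs $(A,\cJ)$ where $A$ is a set of points and every arc of $\cJ$ goes from $A$ to its complement. They are in bijection with the reduced echelon forms over $\mathbb F_2$ with $p$ columns, $A$ being the set of pivots. So there are $g_p$ of them. The sets $\cJ$ that occur are exactly the adjacency-avoiding ones, and $\cJ$ determines $A$ when it has no isolated point. At most $2p\,g_{p-1}$ pairs have an isolated point.
\end{proof}

\subsection{Double interval partition-avoiding sets}

Fix $0<\eta<1/10$, to be chosen later. A double interval partition-avoiding set on $p$ points is \new{dense} if the points admit a splitting $A\sqcup B$ such that
\begin{itemize}
\item $\#A$ and $\#B$ are at most $(1/2+\eta)p$;
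\item whenever $S\subseteq A$ and $T\subseteq B$ both have at least $\eta p$ elements, some arc goes from $S$ to $T$.
\end{itemize}

\begin{lemma}\label{lem:dense}
At most $2^{(1/4-\eta^2+o(1))p^2}$ double interval partition-avoiding sets on $p$ points are not dense.
\end{lemma}

\begin{proof}
Given such a set, let $A$ consist of the points with at least $\sqrt p$ out-neighbours, and let $B$ be its complement. Two out-neighbours of the same point have no common out-neighbour. So every point has at most $\sqrt p$ out-neighbours in $A$. Hence at most $2p^{3/2}$ arcs end in $A$ or start in $B$. There are $2^{o(p^2)}$ choices for $A$ and for these arcs. All other arcs go from $A$ to $B$.

If the first condition fails for this splitting, then $\#A\cdot\#B\leqslant(1/4-\eta^2)p^2$. If the second fails, choose the offending sets $S$ and $T$ in at most $4^p$ ways; then at most $(1/4-\eta^2)p^2$ possible arcs remain. The bound follows in both cases.
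\end{proof}

\begin{lemma}\label{lem:rec}
If $\eta$ is small enough, then for all large $p$,
\[
s_{p+3}-b_{p+3}\leqslant7^{p/2}s_p+2^{(1/4-\eta^2+o(1))p^2}.
\]
\end{lemma}

\begin{proof}
We count the double interval partition-avoiding sets $\cJ$ on $p+3$ points that contain a path $u\to v\to w$. There are at most $(p+3)^3$ choices for this path, and it determines the arcs among its three points. Let $\cJ'$ be obtained by deleting these points. There are at most $2^{3p}$ ways to join them to $\cJ'$. So, by Lemma~\ref{lem:dense}, the sets $\cJ'$ that are not dense account for the second term.

Now fix a dense $\cJ'$ and a splitting $A\sqcup B$ for it. Call a set of its points \emph{small} if it has fewer than $2\lceil\eta p\rceil$ elements, and \emph{large} otherwise. For large $p$, there are at most $2^{\theta p}$ small sets, where $\theta\to0$ as $\eta\to0$. The missing arcs are described by twelve sets: the in-neighbours and the out-neighbours of each $x\in\{u,v,w\}$, in $A$ and in $B$.

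The set of out-neighbours of $x$ in $A$ is small. Otherwise it contains two disjoint sets $S_1,S_2$ with at least $\eta p$ elements each. For each $i$, fewer than $\eta p$ points of $B$ receive no arc from $S_i$. Since $\#B>2\eta p$, some point of $B$ receives an arc from both $S_1$ and $S_2$. This gives two paths from $x$ to that point, a contradiction. Dually, the set of in-neighbours of $x$ in $B$ is small.

Let $I(x)$ be the set of in-neighbours of $x$ in $A$, and $O(x)$ the set of its out-neighbours in $B$. If $x=y$ or $x\to y$, an arc from $I(x)$ to $O(y)$ would create two paths with the same ends. So $I(x)$ or $O(y)$ is small. In particular, each of $u,v,w$ has at most one large set. Suppose that each has one. There are two cases.
\begin{itemize}
\item If $O(v)$ is large, then $I(u)$ is small, so $O(u)$ is large. The arc $u\to v$ forces $O(u)\cap O(v)=\varnothing$.
\item If $I(v)$ is large, then $O(w)$ is small, so $I(w)$ is large. The arc $v\to w$ forces $I(v)\cap I(w)=\varnothing$.
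\end{itemize}
Thus there are at most three large sets, and if there are three, then two of them are disjoint subsets of $A$ or of $B$. Once we know which of the twelve sets are large, there are at most $(3\cdot2)^{(1/2+\eta)p}$ choices for the large ones.

The number of extensions of $\cJ'$, including the choice of the path, is therefore at most
\[
(p+3)^3\cdot2^{12}\cdot2^{12\theta p}\cdot6^{(1/2+\eta)p}.
\]
This is at most $7^{p/2}$ when $\eta$ is small and $p$ is large.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:typical}]
Put $\sigma_p=2^{-p^2/4}s_p$ and $\beta_p=2^{-p^2/4}b_p$. Since $2^{(p+3)^2/4}\geqslant8^{p/2}\,2^{p^2/4}$, Lemma~\ref{lem:rec} gives
\[
0\leqslant\sigma_{p+3}-\beta_{p+3}\leqslant(7/8)^{p/2}(\sigma_p+1)
\]
for all large $p$. By Lemma~\ref{lem:galois}, $\beta_p$ is bounded above and away from zero, and $b_p=(1+O(p2^{-p/2}))g_p$. The displayed inequality shows first that $\sigma_p$ is bounded, and then that $s_p=(1+O((7/8)^{p/2}))\,b_p$. Taking $p=n+1$ proves both assertions.
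\end{proof}

\section{To go further}\label{s:further}

We end with three questions that our arguments do not settle.

\begin{itemize}
\item \textit{Is Jordan recoverability in coNP for $D_n$ type quivers?}
\end{itemize}

The problem is coNP-hard by Proposition~\ref{prop:transfer}, and Theorem~\ref{thm:trop} provides witnesses of polynomial size. What is missing here is an efficient way to evaluate \eqref{eq:trop} when the multiplicities are written in binary.

\begin{itemize}
\item \textit{Is the problem tractable when the arcs form a single cycle?}
\end{itemize}

The dimension vectors then satisfy only one linear relation, as in Example~\ref{ex:five}. Our construction uses one cycle for each variable, so it does not apply to this case.

\begin{itemize}
\item \textit{Can the sets $A_{q,k}$ be described combinatorially for string algebras?}
\end{itemize}

Only the vertices of their convex hulls matter. When a string passes through $q$ several times, one variable can occur in several entries of $\Phi_q$. Cancellations in the minors must then be understood, and the proof of Proposition~\ref{prop:GK} no longer applies.

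\end{document}
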